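\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\A}{\mathsf{a}}
\newcommand{\B}{\mathsf{b}}
\newcommand{\RR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assertion}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{First Passage Times, Numbers of Visits and Last Exit Times for Random Walks on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a symmetric random walk with bounded steps on a finitely generated group. Let $\tau(x)$, $N(x)$ and $\rho(x)$ be the time at which it first leaves the ball of radius $x$, the time it spends in this ball, and the time of its last visit. On the real line the moments of the three analogous quantities are known to grow at the same rate. On groups this principle survives for walks of positive speed and, on the logarithmic scale, for exponential moments. We prove that it fails in general: there is an amenable group on which the three means are $x^{7/6+o(1)}$, $x^{5/4+o(1)}$ and $x^{4/3+o(1)}$ along a sequence of radii. We also find the inequality that takes its place: $\me N(x)/x\leq C(\me\tau(3x)/x)^2$ for every transient walk, and the exponent $2$ is optimal.
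\end{abstract}

\section{Introduction and main results}

Let $G$ be an infinite group with identity $e$, and let $\mu$ be a symmetric probability measure whose support is finite and generates $G$. Put $S_0:=e$ and $S_n:=X_1\cdots X_n$, where the $X_i$ are independent with law $\mu$. We write $|g|$ for the word length with respect to the support of $\mu$, $B_x$ for the ball $\{g:|g|\leq x\}$ and $V(x)$ for its cardinality. With each $x\geq0$ we associate the \emph{first passage time}
\[
\tau(x)~:=~\inf\{n\in\mn_0:|S_n|>x\},
\]
the \emph{number of visits}
\[
N(x)~:=~\#\{n\in\mn:|S_n|\leq x\},
\]
and the \emph{last exit time}
\[
\rho(x)~:=~\sup\{n\in\mn_0:|S_n|\leq x\}.
\]
They always satisfy
\begin{equation}\label{order}
\tau(x)-1~\leq~N(x)~\leq~\rho(x).
\end{equation}
The subject of this paper is how far these inequalities can be reversed.

For a real-valued walk drifting to $+\infty$, with $(-\infty,x]$ in place of $B_x$, the answer is known. Kesten and Maller \cite{KM} proved that
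\begin{equation}\label{KM}
\me\tau(x)^p~\asymp~\me N(x)^p~\asymp~\me\rho(x)^p,\qquad x\to\infty,
\end{equation}
whenever these moments are finite. Here $\asymp$ means that the ratio stays between two positive constants. Iksanov and Meiners \cite{IM} showed that the three moment generating functions have a common abscissa of convergence, and that the finite exponential moments of a given order are asymptotic to multiples of the same function $e^{\gamma x}$. Thus, on the line, a walk that has once gone far away does not come back often enough to affect any moment.

Less is known on groups. Lyons, Peres, Sun and Zheng \cite[Theorem 1.2]{LPSZ} proved that every transient walk satisfies
\begin{equation}\label{LPSZ}
\me N(x)~\leq~Cx^2\sqrt{\log V(x)},\qquad x\geq1.
\end{equation}
They compared this with the general bound $\me\tau(x)\leq Cx^2$ and conjectured that $\me N(x)\leq Cx^2$ as well; see Hutchcroft \cite{Hut} for progress. They also noted that $\me N(x)\leq Cx$ if the speed is positive \cite[Lemma 2.1]{LPSZ}. These results do not relate $N$ to $\tau$ on the many groups whose rate of escape lies strictly between diffusive and linear \cite{BZ}.

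We begin with two simple propositions which describe what carries over from the line. Set
\[
R:=-\lim_{n\to\infty}\frac{\log\mmp\{S_{2n}=e\}}{2n},\qquad
\varphi(t):=\lim_{n\to\infty}\big(\me e^{-t|S_n|}\big)^{1/n},\quad t\geq0.
\]
By Kesten's theorem \cite{Kesten}, $R>0$ if and only if $G$ is non-amenable. In both propositions $\xi$ stands for any one of $\tau$, $N$ and $\rho$.

\begin{assertion}\label{expo}
Let $a>0$. Then $\me e^{a\xi(x)}<\infty$ for every $x\geq0$ if and only if $a\leq R$. If $a<R$, then
\[
\lim_{x\to\infty}x^{-1}\log\me e^{a\xi(x)}~=~\gamma,
\]
where $\gamma$ is the unique positive solution of $\varphi(\gamma)=e^{-a}$.
\end{assertion}

\begin{assertion}\label{speed}
Suppose that the almost sure limit $\ell:=\lim_n|S_n|/n$ is positive. Then $\me\xi(x)^p\sim(x/\ell)^p$ as $x\to\infty$, for every $p>0$.
\end{assertion}

Our first main result bounds the number of visits in terms of the first passage time. Its only hypothesis, transience, is clearly necessary.

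\begin{thm}\label{main1}
Let $(S_n)_{n\geq0}$ be transient and let $\theta>2$. There is a constant $C$ such that, for all $x\geq1$ and $p\in\mn$,
\begin{equation}\label{fine}
\Big(\frac{\me N(x)^p}{p!}\Big)^{1/p}~\leq~C\,\me\tau(\theta x)\,\Big(1+\frac{\me\tau(\theta x)\log V(x)}{x^2}\Big).
\end{equation}
In particular, with another constant $C$,
\begin{equation}\label{square}
\frac{\me N(x)}{x}~\leq~C\,\Big(\frac{\me\tau(\theta x)}{x}\Big)^2.
\end{equation}
\end{thm}

In view of \eqref{KM} one might expect that the square in \eqref{square} can be removed. Our second main result shows that it cannot, and that both equivalences in \eqref{KM} may fail by powers of $x$.

\begin{thm}\label{main2}
Let $0<\alpha\leq1/6$ and $3\alpha/2\leq\beta\leq2\alpha$. There exist a two-generated amenable group of exponential growth and a sequence of radii $x\to\infty$ along which simple random walk satisfies
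\begin{equation}\label{three}
\me\tau(x)=x^{1+\alpha+o(1)},\qquad
\me N(x)=x^{1+\beta+o(1)},\qquad
\me\rho(x)=x^{1+2\alpha+o(1)}.
\end{equation}
Along the same sequence, $\me\tau(x\log x)=x^{1+\alpha+o(1)}$.
\end{thm}

By the last assertion, no inequality $\me N(x)\leq C\,\me\tau(Cx)$ holds on these groups. Although the walk is transient, the mean number of its returns to $B_x$ from distance $x\log x$ is at least a positive power of $x$. For $\beta=2\alpha$ the two sides of \eqref{square} agree up to a factor $x^{o(1)}$, so the exponent $2$ is optimal for every $\theta>2$. We obtain \eqref{three} only along a sequence, and we do not know whether \eqref{square} can be attained with $\alpha>1/6$.

The proof of Theorem \ref{main1} rests on Green's identity and a logarithmic energy estimate in the manner of Moser \cite{Moser}. The construction for Theorem \ref{main2} borrows three devices: diagonal products of wreath products, as used by Brieussel and Zheng \cite{BZ}; the coding of group elements by small cancellation words, as in Olshanskii \cite{Ols}; and a variant of the counting quasimorphisms of Brooks \cite{Brooks}. All proofs are given in Section \ref{proofs}, and Section \ref{examples} contains examples.

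\section{Proofs of the main results}\label{proofs}

The letters $c$ and $C$ denote positive constants which may change from line to line, and $P$ is the transition operator, with kernel $p(u,v)=\mu(u^{-1}v)$. A walk started in $B_y$ has left $B_y$ once its displacement exceeds $2y$. Hence, by the Markov property,
\begin{equation}\label{restart}
\me\tau(y)~\leq~n/\mmp\{\tau(2y)\leq n\},\qquad n\in\mn.
\end{equation}

\begin{proof}[Proof of Proposition \ref{expo}]
We have
\begin{equation}\label{rhosum}
\me e^{a\rho(x)}~\leq~\sum_{n\geq0}e^{an}\mmp\{|S_n|\leq x\}.
\end{equation}
If $0<a\leq R$, then $G$ is non-amenable, and a theorem of Guivarc'h \cite[Theorem 7.8]{Woess} gives $\sum_ne^{Rn}\mmp\{S_n=g\}<\infty$ for every $g$. So the series \eqref{rhosum} converges. Conversely, if $\me e^{a\tau(x)}<\infty$, the largest eigenvalue of $P$ restricted to $B_x$ is at most $e^{-a}$. These eigenvalues increase to $\|P\|=e^{-R}$. With \eqref{order} this proves the first assertion.

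The sequence $\me e^{-t|S_n|}$ is supermultiplicative, so $\varphi(t)$ exists and $\me e^{-t|S_n|}\leq\varphi(t)^n$. The function $\varphi$ is convex and nonincreasing, with $e^{-t}\leq\varphi(t)\leq1$. It equals $e^{-R}$ for large $t$, because $\mmp\{S_n=g\}\leq e^{-Rn}$. Thus $\gamma$ is well defined for $a<R$. For $t>\gamma$ the series \eqref{rhosum} is at most $e^{tx}/(1-e^a\varphi(t))$.

For $0<t<\gamma$ choose $n$ with $e^{an}\me e^{-t|S_n|}>1$. Let $\tau^*(x)$ be the first passage time above $x$ of the real walk with steps $|S_{(i-1)n}^{-1}S_{in}|$, $i\geq1$. Then $\tau(x+n)\geq n\tau^*(x)$. By \cite[Proposition 1.4]{IM}, $\me e^{an\tau^*(x)}\asymp e^{t'x}$, where $\me e^{-t'|S_n|}=e^{-an}$. Since $t'>t$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{speed}]
Since $\xi(x)/x\to1/\ell$ almost surely, it suffices to bound each moment of $\rho(x)/x$ uniformly in $x\in\mn$. Positive speed implies that the asymptotic entropy $h$ is positive \cite{Var}, and $-l^{-1}\log\mu^{*l}(S_l)\to h$ almost surely \cite{KV}. So $A_l:=\{g:\mu^{*l}(g)\leq e^{-hl/2}\}$ satisfies $\mu^{*l}(A_l)\geq1/2$ for large $l$.

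Given $i\in\mn$, put $j:=\lfloor\sqrt i\rfloor$ and $l:=jx$. Consider the increments over the first $j$ time blocks of length $l$. Given all steps outside one block, the probability that its increment lies in $A_l$ and that $|S_{ix}|\leq2x$ is at most $V(2x)e^{-hl/2}$. Hence, for large $i$ and all $x\in\mn$,
\[
\mmp\{|S_{ix}|\leq2x\}~\leq~2^{-j}+jV(2x)e^{-hjx/2}~\leq~Ce^{-c\sqrt i}.
\]
Finally, $ix\leq\rho(x)<(i+1)x$ implies $|S_{ix}|\leq2x$.
\end{proof}

Theorem \ref{main1} will follow by applying the next estimate twice.

\begin{lemma}\label{green}
Let the walk be transient, let $1\leq x<y$ be integers and let $o\in B_x$. Put $g(v):=\sum_{n\geq0}\mmp\{oS_n=v\}$, $U(t):=\sum_{v\in B_t}g(v)$ and $m:=\me\tau(2y)$. Then
\[
U(x)~\leq~2m+\frac{4mU(y)+Cm^2\log V(y)}{(y-x)^2},
\]
where $C$ depends only on $\mu$.
\end{lemma}

\begin{proof}
For a function $f$ on $G$ write $\nabla f(u,v):=f(v)-f(u)$ and $\bar f(u,v):=(f(u)+f(v))/2$. For a function $\Phi$ of pairs put $\langle\Phi\rangle:=\frac12\sum_{u,v}p(u,v)\Phi(u,v)$. Then
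\[
\nabla(f_1f_2)=\bar f_1\nabla f_2+\bar f_2\nabla f_1,\qquad
\langle\nabla f_1\nabla f_2\rangle=\sum_Gf_1\,(f_2-Pf_2),
\]
the latter if $f_1$ or $f_2$ has finite support.

Let $h(v)$ be the mean exit time from $B_y$ of the walk started at $v$. Then $0\leq h\leq m$, $h=0$ outside $B_y$, and $h-Ph=1$ on $B_y$. Also $g-Pg=\delta_o$. Set
\[
\psi(v):=\min\Big(1,\frac{(y-|v|)^+}{y-x}\Big),\qquad I:=\sum_Gg\psi^2\geq U(x).
\]
We have $I=\langle\nabla(g\psi^2)\nabla h\rangle$ and $h(o)=\langle\nabla(h\psi^2)\nabla g\rangle$. On subtracting, the terms containing $\nabla g\nabla h$ cancel, and
\begin{equation}\label{identity}
I-h(o)~=~2\big\langle\bar\psi\,\nabla\psi\,(\bar g\nabla h-\bar h\nabla g)\big\rangle.
\end{equation}
Only neighbouring pairs in $B_y\times B_y$ contribute, and $|\nabla\psi|\leq1/(y-x)$ for these. We need three estimates.

First, $Pg\leq g$ gives $\langle\bar g(\bar\psi)^2\rangle\leq I/2$. Second,
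\[
\langle\bar g(\nabla h)^2\rangle=\langle\nabla(gh)\nabla h\rangle-\tfrac12\langle\nabla g\nabla(h^2)\rangle=\sum_{B_y}gh-\tfrac12h(o)^2\leq mU(y).
\]
Third, put $\varepsilon:=1/V(y)$, $\tilde g:=\max(g,\varepsilon)$ and $f:=\log(\tilde g/\varepsilon)$. By symmetry $\mmp\{S_n=v\}\leq\mmp\{S_{2\lfloor n/2\rfloor}=e\}$, so $g$ vanishes at infinity and $f$ has finite support. The inequality $4(\sqrt s-\sqrt t)^2\leq(s-t)\log(s/t)$ yields
\[
(\nabla g)^2/\bar g~\leq~4(\nabla\sqrt g)^2~\leq~8(\nabla\sqrt{\tilde g})^2+8\varepsilon~\leq~2\nabla g\nabla f+8\varepsilon.
\]
As $\nabla g\nabla f\geq0$ and $\langle\nabla g\nabla f\rangle=f(o)$, the pairs in $B_y\times B_y$ contribute at most $2f(o)+4\leq C\log V(y)$ to $\langle(\nabla g)^2/\bar g\rangle$.

The Cauchy--Schwarz inequality now turns \eqref{identity} into
\[
I\leq m+\sqrt{2I}\,L,\qquad L:=\frac{\sqrt{mU(y)}+m\sqrt{C\log V(y)}}{y-x}.
\]
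Since $\sqrt{2I}\,L\leq I/2+L^2$, we get $I\leq2m+2L^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume that $x$ is a large integer. Fix $o\in B_x$, define $U$ as in Lemma \ref{green}, and put
\[
d:=\lfloor(\theta-2)x/4\rfloor,\qquad m:=\me\tau(\theta x),\qquad\Xi:=m+m^2x^{-2}\log V(x).
\]
Note that $2(x+2d)\leq\theta x$, and that $\log V(\theta x)\leq C\log V(x)$ by submultiplicativity. The lemma gives
\[
U(x+id)~\leq~C\Xi+Cmx^{-2}\,U(x+(i+1)d),\qquad i=0,1,
\]
and \eqref{LPSZ} gives $U(x+2d)\leq1+\me N(\theta x)\leq Cx^2\log V(x)$. If $m\leq x^2$, these three inequalities combine to $U(x)\leq C\Xi$. If $m>x^2$, the last one alone gives this bound.

The bound is uniform in $o$. Now $N(x)^p$ is at most $p!$ times the number of tuples $n_1\leq\dots\leq n_p$ of times spent in $B_x$, so the Markov property yields \eqref{fine}. Inequality \eqref{square} follows because $m\geq x$ and $\log V(x)\leq Cx$.
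\end{proof}

The remainder of this section proves Theorem \ref{main2}. The idea is as follows. In a suitable wreath product the elements reached by the walk are long, but they carry little information, so they can be abbreviated by imposing new relations. We abbreviate only those whose height lies near a certain lattice, and a quasimorphism shows that the others remain long. The distance to the origin then follows the height, which is a recurrent walk on $\mz$. We do this at one scale first and then combine infinitely many scales in one group.

\medskip\noindent\emph{Notation.}
Let $F$ be the free group on $\A,\B$, with elements written as reduced words. For $g\in F$, let $|g|$ be its length, $|g|_\B$ the number of letters $\B^{\pm1}$, and $z(g)$ the exponent sum of $\B$, called the \emph{height}. If $Q$ is a quotient of $F$, then $|g|_Q$ is the length of the image of $g$. From now on $(S_n)$ is simple random walk on $F$, and $Z_n:=z(S_n)$.

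The elements $\A_i:=\B^i\A\B^{-i}$, $i\in\mz$, freely generate $\ker z$. Let $K$ consist of those of their products in which each $\A_i$ has exponent sum zero. Then $W:=F/K$ is the wreath product $\mz\wr\mz$.

Put $\kappa:=1/(2\alpha)-1\geq2$ and $\eta:=1-\beta/(2\alpha)\in[0,1/4]$. For an integer $k$, always assumed large, set
\begin{gather*}
q:=\lceil\log k\rceil,\quad s:=\lceil k^\kappa\rceil,\quad x:=q^7ks,\quad T:=k^2s,\quad T_*:=q^{10}T,\\
m:=q^3k^{3/2}s,\quad w:=2q\sqrt m,\quad\lambda:=q^6s,\quad M:=q^{13}\lceil k^\eta\rceil.
\end{gather*}
Constants will not depend on $k$. As $k\to\infty$,
\begin{equation}\label{scales}
m=x^{1+\alpha+o(1)},\qquad T/M=x^{1+\beta+o(1)},\qquad T=x^{1+2\alpha+o(1)}.
\end{equation}
For real $t$, let $\|t\|$ be the distance from $t$ to $M\mz$. Call $g\in F$ \emph{tame} if every subword $v$ of $g$ with $|v|\leq s$ satisfies $|z(v)|\leq w/k$ and $|v|_\B\leq s/1000$.

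\medskip\noindent\emph{Projections.}
The subgroup $F_k:=z^{-1}(k\mz)$ is free on $\A_0,\dots,\A_{k-1},\B^k$. For $0\leq j<k$ define a homomorphism $\pi_j:F_k\to F$ by sending $\A_j$ to $\A$, $\B^k$ to $\B$, and the other free generators to $e$. Thus $\pi_j(\A_{j+ki})=\A_i$, and $u\in F_k$ lies in $K$ if and only if all $\pi_j(u)$ do.

Extend $\pi_j$ to a map on $F$ by $\pi_j(u\B^i):=\pi_j(u)$ for $u\in F_k$ and $0\leq i<k$. Then
\[
z(\pi_j(g))=\lfloor z(g)/k\rfloor,\qquad\pi_j(ug)=\pi_j(u)\pi_j(g)\qquad(u\in F_k,\ g\in F).
\]
When a letter is appended to $g$, at most one letter is appended to $\pi_j(g)$. A letter $\A^{\pm1}$ is recorded if the height is congruent to $j$ modulo $k$, and a letter $\B^{\pm1}$ is recorded if $\lfloor z/k\rfloor$ changes.

By a \emph{$j$-crossing} we mean a passage of the height from one point of $j+k\mz$ to an adjacent one. Between successive visits to $j+k\mz$ only letters $\B^{\pm1}$ are recorded, and they cancel unless a crossing occurs. So for any path from $g$ to $g'$ in $F$,
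\begin{equation}\label{cross}
|\pi_j(g)^{-1}\pi_j(g')|_\B~\leq~2+\text{the number of $j$-crossings of the path}.
\end{equation}
Each letter $\A^{\pm1}$ is recorded for exactly one $j$. Hence
\begin{equation}\label{pigeon}
\max_j|\pi_j(g)|_\B\leq|g|/k+2,\qquad\min_j|\pi_j(g)|\leq2|g|/k+2.
\end{equation}

\begin{lemma}\label{typical}
There is an event $E$, determined by the first $T_*$ steps, such that $\mmp(E^c)\leq e^{-cq^2}$ and the following assertions hold.
\begin{itemize}
\item[(a)] On $E$, $|Z_{n'}-Z_n|\leq q\sqrt{n'-n}$ for $0\leq n<n'\leq T_*$.
\item[(b)] On $E$, for all $j$ and $n\leq T_*$, the word $\pi_j(S_n)$ is tame and $|\pi_j(S_n)|_\B\leq q^2n/k^2+2$.
\item[(c)] On $E$, for each $n\leq T$ there is $u\in KS_n$ with $|u|\leq Cq^3ks$ and $\max_j|\pi_j(u)|\leq Cq^3s$.
\item[(d)] For all $g_0,\dots,g_{k-1}\in F$,
$\mmp(E\cap\{\pi_j(S_{T_*})=g_j\text{ for all }j\})\leq e^{-cqx}$.
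\end{itemize}
\end{lemma}

\begin{proof}
Call an event \emph{likely} if it fails with probability at most $e^{-cq^2}$. An intersection of $k^{O(1)}$ such events is again likely. We show that the properties in (a)--(c) and one further property are likely, and we let $E$ be the event that these four hold. Property (a) is likely by Hoeffding's inequality.

\emph{(b)} Fix $j$. Let $\sigma_0$ be the first visit of $Z$ to $j+k\mz$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $Z$ is at distance $k$ from $Z_{\sigma_i}$. Then
\[
\pi_j(S_{\sigma_{i+1}})=\pi_j(S_{\sigma_i})\,\A^{J_i}\B^{\epsilon_i}.
\]
Here $J_i$ is a sum of $\nu_i$ fair signs, and $\nu_i$ counts the steps $\A^{\pm1}$ made at height $Z_{\sigma_i}$ between $\sigma_i$ and $\sigma_{i+1}$. The pairs $(\nu_i,J_i)$ are i.i.d., and the $\epsilon_i$ are independent fair signs, independent of these pairs. By the gambler's ruin formula, $\mmp\{\nu_i\geq l\}=(k/(k+1))^l$. Consequently,
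\[
\me|J_i|\geq c\sqrt k,\qquad\me e^{\pm J_i/\sqrt k}=\big(1-k(\cosh k^{-1/2}-1)\big)^{-1}\leq3.
\]

For $g\in F$ put $\Delta:=|g\B^{\epsilon_0}\A^{J_1}|-|g|$. Multiplication by a symmetrically distributed power of a generator does not decrease the mean length. With probability at least $1/2$ the word $g\B^{\epsilon_0}$ ends in $\B^{\pm1}$, and then nothing of $\A^{J_1}$ cancels. So $\me\Delta\geq\me|J_1|/2$, while $|\Delta|\leq|J_1|+1$. By Taylor's formula, $\me e^{-\delta\Delta/\sqrt k}\leq e^{-c}$ for a small constant $\delta>0$, uniformly in $g$. Iterating this and using Markov's inequality, we get
\begin{equation}\label{progress}
\big|\B^{\epsilon_i}\A^{J_{i+1}}\cdots\B^{\epsilon_{i+l-1}}\A^{J_{i+l}}\big|~\geq~c\,l\sqrt k
\end{equation}
with probability at least $1-e^{-cl}$.

It is therefore likely that, for all $i\leq T_*$ and $k\leq l\leq T_*$, inequality \eqref{progress} holds together with
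\begin{equation}\label{gaps}
\sigma_0\leq q^2k^2,\qquad\sigma_{i+1}-\sigma_i\leq q^2k^2,\qquad\nu_i\leq q^2k.
\end{equation}
In that case an interval $[n,n']\subset[0,T_*]$ of length at least $m$ contains at least $qs/(2\sqrt k)$ of the times $\sigma_i$. Since $s\geq k^2$, it follows that
\begin{equation}\label{long}
|\pi_j(S_n)^{-1}\pi_j(S_{n'})|~\geq~cqs-Cq^2k~>~s.
\end{equation}

The sequence $\pi_j(S_0),\dots,\pi_j(S_n)$ is a path in a tree, so it visits every prefix of $\pi_j(S_n)$. Thus a subword $v$ with $|v|\leq s$ has the form $\pi_j(S_{n_1})^{-1}\pi_j(S_{n_2})$, and $|n_2-n_1|<m$ by \eqref{long}. By (a), each crossing takes at least $k^2/q^2$ steps. Now (a) and \eqref{cross} give
\[
|z(v)|\leq q\sqrt m/k+1\leq w/k,\qquad|v|_\B\leq q^2m/k^2+2\leq s/1000,
\]
as well as the stated bound on $|\pi_j(S_n)|_\B$.

\emph{(c)} After any visit to a point, $Z$ stays away from it for $T$ steps with probability at least $c/\sqrt T$. So it is likely that no height is visited more than $q^2\sqrt T$ times up to time $T$. Let $f_n(i)$ be the exponent sum of the steps $\A^{\pm1}$ made at height $i$ up to time $n$. By Hoeffding's inequality it is likely that $|f_n(i)|\leq q^2T^{1/4}$ for all $i$ and all $n\leq T$. Take
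\[
u:=\Big(\prod_{|i|\leq q\sqrt T}\A_i^{f_n(i)}\Big)\B^{Z_n},
\]
with the factors in increasing order of $i$. Then $u\in KS_n$ and $|u|\leq Cq^3T^{3/4}$. Counting the indices $i\equiv j$ modulo $k$ and using \eqref{pigeon}, we get $|\pi_j(u)|\leq Cq^3T^{3/4}/k$. Finally, $T^{3/4}\leq ks$ because $s\geq k^2$.

\emph{(d)} By \eqref{gaps} and the independence of the $\nu_i$, it is likely that for every $j$ there are at least $q^8s/10$ even indices $i$ with $\sigma_{i+2}\leq T_*$ and $\nu_i,\nu_{i+1}\geq1$. This is the further property. It depends only on the path of $Z$.

Condition on such a path. The $k$ words $\pi_j(S_{T_*})$ then involve disjoint sets of fair signs, so they are independent. The law of each is a convolution of probability measures, at least $q^8s/10$ of which are uniform on a four-point set $\{\A^{\pm1}\B^\epsilon\A^{\pm1}\}$. For each such measure $\zeta$, the support of $\zeta*\check\zeta$ generates a non-abelian free group. By Kesten's theorem, convolution with $\zeta$ has norm less than $1$ on $\ell^2(F)$. Hence every atom of each of the $k$ laws is at most $e^{-cq^8s}$. Since $kq^8s=qx$, this proves (d).
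\end{proof}

\noindent\emph{A quasimorphism.}
Let $\psi(t):=\max(-1,\min(1,t))$. For a reduced word $g=g_1\cdots g_n$ put $g_i:=e$ for $i\notin\{1,\dots,n\}$, and define
\[
\chi(g)~:=~\frac1s\sum_{i\in\mz}\psi\Big(\frac kw\,z(g_{i+1}\cdots g_{i+s})\Big).
\]
Then
\begin{equation}\label{quasi}
\chi(g^{-1})=-\chi(g),\qquad|\chi(g)|\leq\frac{|g|}s+1,\qquad|\chi(gh)-\chi(g)-\chi(h)|\leq9.
\end{equation}
The first two properties are immediate. If $gh$ is reduced as written, only the $s-1$ windows across the junction affect the last expression, which is then at most $3$. In general, write $g=g'v$ and $h=v^{-1}h'$ with $g'h'$ reduced, and apply this bound three times.

If $g$ is tame, no term is truncated and $\chi(g)=kz(g)/w$. So on $E$,
\begin{equation}\label{follows}
|\chi(\pi_j(S_n))-Z_n/w|\leq1\qquad\text{for all $j$ and }n\leq T_*.
\end{equation}

\medskip\noindent\emph{The abbreviations.}
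The words to be abbreviated are the elements of
\[
\Omega:=\{\omega\in K\setminus\{e\}:\ |\omega|\leq2T,\ |\omega|_\B\leq q^4s,\ \|\chi(\omega)\|\leq q^4\}.
\]
Such a word is determined by at most $q^4s$ signs and $q^4s+1$ exponents in $[-2T,2T]$. Hence $\#\Omega\leq e^{Cq^5s}\leq2^\lambda$. For $i\geq1$ let
\[
d_i:=\A_0^i\A_1^i\A_0^{-i}\A_1^{-i}=\A^i\B\A^i\B^{-1}\A^{-i}\B\A^{-i}\B^{-1}\in K.
\]
Assign to the words $\omega\in\Omega$ distinct products $t_\omega$ of $\lambda$ factors from $\{d_1,d_2\}$, and put
\[
c_\omega:=\prod_{i=3}^{202}(d_it_\omega),\qquad r_\omega:=\omega^{-1}p_\omega c_\omega p_\omega^{-1}.
\]
Here $p_\omega\in\{\A,\B,\A^{-1}\B,\B^{-1}\A\}$ is chosen so that $r_\omega$ is cyclically reduced as written. This is possible: $p_\omega c_\omega p_\omega^{-1}$ is reduced for all four choices, and $\omega$ excludes at most two first letters. Note that $|c_\omega|_\B=800(\lambda+1)$ and $|c_\omega|\leq C\lambda$. Let $\RR\subset K$ be the normal closure of the $r_\omega$, and let $\Gamma:=F/\RR$.

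We use two facts about finite presentations satisfying the small cancellation condition $C'(1/12)$. The group is residually finite, by the theorems of Wise \cite{Wise} and Agol \cite{Agol}. Moreover, every nonempty reduced word representing the identity contains more than $3/4$ of a cyclic permutation of a relator or its inverse (Greendlinger's lemma \cite[Theorem V.4.4]{LS}).

\begin{lemma}\label{cancel}
\begin{itemize}
\item[(a)] The group $\Gamma$ is residually finite.
\item[(b)] $\|\chi(g)\|\leq C|g|_\B/s$ for every $g\in\RR$.
\item[(c)] Distinct tame words have distinct images in $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The word $\A\B\A$ occurs in no $c_\omega^{-1}$, and it occurs in $c_\omega$ only around the first $\B$ of a factor $d_l$. The next power of $\A$ determines $l$. Therefore each block $d_it_\omega$ with $3\leq i\leq202$ occurs exactly once in the whole family of words $c_{\omega'}^{\pm1}$.

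We claim that a word $v$ occurring at two different places in the cyclic words $r_\omega^{\pm1}$ has $|v|_\B<40(\lambda+1)$. Suppose not, and delete the letters of $v$ that lie outside the part $c_\omega^{\pm1}$ in either occurrence. At most $2\lambda$ letters $\B^{\pm1}$ are deleted, and at most three intervals remain. One of these has more than $12(\lambda+1)$ letters $\B^{\pm1}$, so it contains a block or the inverse of a block. Hence the two occurrences coincide, which proves the claim.

To turn this into a statement about ordinary lengths, take an integer $D\geq\max_\omega|r_\omega|$ and substitute $\B=\B_1\cdots\B_D$. The new relators present the free product of $\Gamma$ with a free group of rank $D-1$. They have length at least $800(\lambda+1)D$. A piece consists of fewer than $40(\lambda+1)$ complete copies of $\B^{\pm1}$, at most two incomplete copies, and at most $D$ letters $\A^{\pm1}$. Its length is thus at most $43(\lambda+1)D$. So $C'(1/12)$ holds, which gives (a).

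Let $g\in\RR\setminus\{e\}$ and take $D\geq|g|$ as well. After the substitution $g$ has length at most $2D|g|_\B$. Each use of Greendlinger's lemma shortens the word by at least $400\lambda D$ at the cost of one conjugate of a relator. Retracting onto $F$, we find that $g$ is a product of at most $|g|_\B/\lambda$ conjugates of the $r_\omega^{\pm1}$. By \eqref{quasi} and the definition of $\Omega$, each conjugate has $\|\chi\|\leq Cq^6=C\lambda/s$. Another use of \eqref{quasi} gives (b).

Greendlinger's lemma also shows that each $g\in\RR\setminus\{e\}$ contains a subword of some $c_\omega^{\pm1}$ of length $2s$. If $g=g_1^{-1}g_2$, then $g_1$ or $g_2$ contains such a subword of length $s$. That subword has at least $\lfloor s/203\rfloor$ letters $\B^{\pm1}$, so $g_1$ and $g_2$ cannot both be tame.
\end{proof}

\noindent\emph{The group at one scale.}
Put
\[
\RR_k:=\{u\in F_k:\pi_j(u)\in\RR\text{ for all }j\}\subset K,\qquad H=H_k:=F/\RR_k.
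\]
The subgroup $\RR_k$ is normal in $F$. Indeed, for $u\in F_k$ we have $\pi_j(\B u\B^{-1})=\pi_{j-1}(u)$ if $j\geq1$, and $\pi_0(\B u\B^{-1})=\B\pi_{k-1}(u)\B^{-1}$. The finite-index subgroup $F_k/\RR_k$ embeds in $\Gamma^k$, so $H$ is residually finite. Furthermore,
\begin{equation}\label{local}
u\in K,\ |u|<k\quad\Longrightarrow\quad u\in\RR_k.
\end{equation}
For such a word visits at most one height in each residue class modulo $k$, and so all $\pi_j(u)$ are trivial.

\begin{lemma}\label{distance}
\begin{itemize}
\item[(a)] On $E$, $\|Z_n/w\|\leq C\big(q^{12}+|S_n|_H/(ks)\big)$ for all $n\leq T_*$.
\item[(b)] On $E$, if $n\leq T$ and $\|Z_n/w\|\leq1$, then $|S_n|_H\leq x/2$.
\item[(c)] $\mmp(E\cap\{S_{T_*}=h\text{ in }H\})\leq e^{-cqx}$ for every $h\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $S_n=vu$ with $v\in\RR_k$ and $|u|=|S_n|_H$. By \eqref{pigeon}, some $j$ has $|\pi_j(u)|\leq2|u|/k+2$. The word $\pi_j(v)=\pi_j(S_n)\pi_j(u)^{-1}$ lies in $\RR$, and $|\pi_j(v)|_\B\leq q^{12}s+2|u|/k+4$ by Lemma \ref{typical}(b). Now combine Lemma \ref{cancel}(b) with \eqref{quasi} and \eqref{follows}.

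(b) Take $u$ from Lemma \ref{typical}(c), and put
\[
\omega_j:=\pi_j(S_nu^{-1})=\pi_j(S_n)\pi_j(u)^{-1}\in K.
\]
Then $|\omega_j|\leq2T$ and $|\omega_j|_\B\leq Cq^3s$. By \eqref{quasi} and \eqref{follows}, also $\|\chi(\omega_j)\|\leq Cq^3$. So $\omega_j\in\Omega\cup\{e\}$. By the relations, $\omega_j$ is equal in $\Gamma$ to a word $v_j$ of length at most $C\lambda$ in $\A_{-1},\A_0,\A_1,\A_2$ and their inverses.

The $k$ words $v_j$ can be written simultaneously. Let $\A_{i_j}^{\epsilon_j}$ be the $l$th letter of $v_j$, with $i_j=\epsilon_j=0$ if $v_j$ is shorter than $l$. The product of the elements $\A_{j+ki_j}^{\epsilon_j}$, taken in increasing order of their indices, has length at most $9k$. Its image under $\pi_j$ is $\A_{i_j}^{\epsilon_j}$. Multiplying these products over $l$, we obtain $v\in F_k$ with $|v|\leq Ck\lambda$ and $\pi_j(v)=v_j$ for all $j$. Thus $S_n=vu$ in $H$, and $|S_n|_H\leq Cq^6ks\leq x/2$.

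(c) The element $h$ determines each $\pi_j(S_{T_*})$ modulo $\RR$. On $E$ these words are tame, so by Lemma \ref{cancel}(c) it determines the words themselves. Now apply Lemma \ref{typical}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{The group.} We choose integers $k_1<k_2<\cdots$ and finite quotients $Q_i$ of $H_{k_i}$ inductively. Write $T_{*,i}$ for the value of $T_*$ at $k_i$, and put $T_{*,0}:=0$. Suppose that $Q_1,\dots,Q_{i-1}$ have been chosen. Let $D_i$ be such that every element of the image of $K$ in $Q_1\times\dots\times Q_{i-1}$ comes from a word in $K$ of length at most $D_i$. Take a large $k_i>2\max(D_i,T_{*,i-1})$. By residual finiteness, choose $Q_i$ so that no nontrivial element of $H_{k_i}$ of length at most $2T_{*,i}$ becomes trivial in $Q_i$.

Let $G$ be the image of $F$ in $W\times\prod_iQ_i$. By \eqref{local}, the kernel of $G\to W$ lies in the direct sum of the $Q_i$. So $G$ is amenable. It has exponential growth because it maps onto $W$.

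Fix $i$ and let $k=k_i$. By the choice of $Q_i$, words of length at most $T_*$ that are equal in $G$ are equal in $H$. We claim that
\begin{equation}\label{patch}
|g|_H~\leq~|g|_G~\leq~|g|_H+D_i\qquad\text{if }|g|\leq T_*.
\end{equation}
The first inequality follows from the preceding remark. For the second, let $u$ be a shortest word equal to $g$ in $H$. Then $u^{-1}g\in K$ has length less than $k_{i+1}$, so it is trivial in $W$ and in all $Q_l$ with $l\geq i$. Choose $v\in K$ with $|v|\leq D_i$ that agrees with $u^{-1}g$ in $Q_1,\dots,Q_{i-1}$. By \eqref{local}, $v$ is trivial in all the other factors. Hence $g=uv$ in $G$, which proves \eqref{patch}.

Since $D_i\leq x/2$, Lemma \ref{distance} holds with $G$ in place of $H$ and with $x$ in place of $x/2$. From here on $\tau$, $N$, $\rho$ and $V$ refer to $G$, and $k\to\infty$ along $(k_i)$. Note that $\mmp(E^c)$ tends to zero faster than any power of $1/x$.

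\emph{First passage times.} On $E$ we have $|Z_n|\leq w$ for $n\leq m$, so $\tau(x)\geq m$ by Lemma \ref{distance}(b). In the other direction, put $n_0:=\lceil q^{26}w^2\rceil\leq T$. With probability at least $c$, the event $E$ occurs and $|Z_n|=\lfloor q^{13}w/2\rfloor$ for some $n\leq n_0$. For this $n$ we have $\|Z_n/w\|\geq q^{13}/3$, and Lemma \ref{distance}(a) gives $|S_n|_G\geq cq^{13}ks>2x\log x$. By \eqref{restart},
\[
m/2~\leq~\me\tau(x)~\leq~\me\tau(x\log x)~\leq~Cn_0~=~m\,x^{o(1)}.
\]

\emph{Late times.} For $n\geq T_*$, condition on the steps after time $T_*$ and apply Lemma \ref{distance}(c). As $V(x)\leq5^x$,
\[
\mmp\{|S_n|_G\leq x\}~\leq~\mmp(E^c)+5^xe^{-cqx}.
\]
We use this for $n\leq x^4$. For $n>x^4$ we use Varopoulos' bound $\sup_g\mmp\{S_n=g\text{ in }G\}\leq Ce^{-cn^{1/3}}$, valid on groups of exponential growth \cite[Corollary 14.5]{Woess}. Together they give
\begin{equation}\label{late}
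\sum_{n>T_*}n\,\mmp\{|S_n|_G\leq x\}~\to~0.
\end{equation}

\emph{Last exit times.} With probability at least $c$, the event $E$ occurs and $Z$ has a zero in $[T/2,T]$. So Lemma \ref{distance}(b) and \eqref{late} give
\[
cT~\leq~\me\rho(x)~\leq~T_*+o(1)~=~T\,x^{o(1)}.
\]

\emph{Numbers of visits.} For even $n$, $Z_n$ is distributed as the difference of two independent copies of $Z_{n/2}$. Divide $\mr/M\mz$ into $M$ unit arcs. The Cauchy--Schwarz inequality gives $\mmp\{\|Z_n/w\|\leq1\}\geq1/M$. Hence $\me N(x)\geq cT/M$ by Lemma \ref{distance}(b).

Conversely, on $E$ a visit to $B_x$ at a time $n\leq T_*$ requires $\|Z_n/w\|\leq Cq^{12}$, by Lemma \ref{distance}(a). The variable $Z_n+n$ is binomial with parameters $2n$ and $1/2$, so its law is unimodal with atoms at most $n^{-1/2}$. Therefore
\[
\mmp\{\|Z_n/w\|\leq Cq^{12}\}~\leq~C'q^{12}\big(1/M+w/\sqrt n\big).
\]
Sum over $n\leq T_*$ and use \eqref{late}. Since $\eta\leq1/4$, we obtain
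\[
\me N(x)~\leq~x^{o(1)}\big(T/M+\sqrt{mT}\big)~=~x^{o(1)}\,T/M.
\]
In view of \eqref{scales}, all assertions of the theorem are proved.
\end{proof}

\section{Examples}\label{examples}

We return to the notation of Section 1 and look at four special cases.

\begin{ex}[Free groups]
Let $(S_n)$ be simple random walk on the free group of rank $d\geq2$, and put $q:=1/(2d)$ and $p:=1-q$. Away from $0$, $|S_n|$ moves up with probability $p$ and down with probability $q$. Here $R=-\log(2\sqrt{pq})$, as for the walk on the line in \cite[Example 3.1]{IM}, and $\ell=p-q$. Both propositions apply. One difference from the line appears at the critical exponent: by Proposition \ref{expo} we have $\me e^{R\rho(x)}<\infty$, whereas the corresponding moment in that example is infinite.
\end{ex}

\begin{ex}[Lattices]
For simple random walk on $\mz^d$, $d\geq3$, both $\me\tau(x)$ and $\me N(x)$ are of order $x^2$, so \eqref{fine} loses only a factor $\log x$. Since $\mmp\{\rho(0)=2n\}\asymp n^{-d/2}$, we have $\me\rho(x)=\infty$ for $d=3,4$. Thus $N$ cannot be replaced by $\rho$ in Theorem \ref{main1}.
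\end{ex}

\begin{ex}[Superdiffusive walks]
Suppose that $\me|S_n|\geq cn^\delta$ for all $n$, where $\delta>1/2$, and that the walk is transient. If $\mmp\{\tau(2x)\leq n\}\leq1/2$, the strong Markov property gives $\me|S_n|\leq2(2x+1)$. So \eqref{restart} yields $\me\tau(x)\leq Cx^{1/\delta}$, and Theorem \ref{main1} yields
\[
\me N(x)~\leq~Cx^{2/\delta-1}.
\]
For $\delta>4/7$ this improves on the bound $Cx^{5/2}$ that follows from \eqref{LPSZ}. For $\delta>2/3$ it is subquadratic.
\end{ex}

\begin{ex}[Three different exponents]
Take $\alpha=1/6$ in Theorem \ref{main2}. With $\beta=1/4$, along the sequence of radii,
\[
\me\tau(x)=x^{7/6+o(1)},\qquad\me N(x)=x^{5/4+o(1)},\qquad\me\rho(x)=x^{4/3+o(1)}.
\]
In contrast to $\mz^3$, every power moment of $\rho(x)$ is finite here, because the group has exponential growth. With $\beta=1/3$ we get a group on which both sides of \eqref{square} equal $x^{1/3+o(1)}$ along the sequence.
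\end{ex}

\end{document}
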